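\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\renewcommand\thetable{\Roman{table}}

\title{Minimax Sample Sizes for Micro-randomized Trials\\ without Working Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Micro-randomized trials are usually sized with a formula of Liao, Klasnja, Tewari and Murphy, or with one of its extensions. These formulae rest on working assumptions about the mean, the variance and the serial dependence of the proximal response. We remove the working assumptions and determine the best power that any test can guarantee. The scientist supplies the availability, a variance bound and a bound on effect heterogeneity. An explicit recursion turns these inputs and the target effect into a number $J$, the information per participant. Under a moment condition, the sample size $(z_{\alpha_0}+z_{\beta_0})^2/J$ is asymptotically both sufficient and necessary, uniformly in the number of decision times. Without a moment condition this formula is false. We show that the minimax power then converges to that of a one-sample test of a mean with standardized effect $\sqrt J$. In the setting of the HeartSteps study, heterogeneity as large as the average effect can more than double the required sample size.
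\end{abstract}

\noindent\textbf{Keywords:} Micro-randomized Trial, Sample Size Calculation, Minimax Test, mHealth

\section{Introduction}

A mobile health application can prompt its user many times a day, and its developers need to know whether a prompt changes behavior shortly afterwards. The micro-randomized trial of Liao \textit{et al.} \cite{Liao} addresses this question by randomizing each participant afresh at every decision time. In their HeartSteps study a walking suggestion could be sent five times a day for 42 days, and the response was the step count over the next hour. Since each participant contributes hundreds of randomizations, their formula asks for only a few dozen participants to detect very small effects.

That formula is proved under four working assumptions. The most consequential makes the contributions of different decision times uncorrelated, and it generally fails if some people respond to prompts more than others. Later formulae for binary responses \cite{Cohn} and categorical treatments \cite{Lin1,Lin2} keep assumptions of the same kind and examine robustness by simulation. Dempsey \textit{et al.} \cite{Dempsey} size a trial by simulating from a generative model chosen by the scientist. Cheng, Bell and Qian \cite{Cheng} obtain a semiparametric efficiency bound, again assuming uncorrelated contributions. Without such assumptions, we know of neither a proved sample size formula nor a lower bound that applies to all tests.

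This paper gives both, and they match. The working assumptions are replaced by numerical bounds that every trial with finite variances satisfies for some choice of the numbers. We find the exact worst-case variance under these bounds and the weights that make the best use of the decision times. We then show that no other analysis can guarantee more power. The number of decision times may grow at any rate relative to the number of participants. The non-centrality parameter of \cite{Liao} is the special case of no heterogeneity.

Several ingredients have precedents. When correlations are completely unrestricted, our variance bound and weights reduce to those of Cocci and Plagborg-M{\o}ller \cite{Cocci}. Two estimates with bounded correlation are treated in the data fusion literature \cite{Hanebeck}. Pairing an optimal linear procedure with a hardest subproblem is familiar from Donoho \cite{Donoho}. Our bounds for the one-sample problem use Catoni's influence function \cite{Catoni} and two-point laws like those in \cite{Catoni,Devroye}.

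Sections 2 and 3 describe the trial and the inputs. Section 4 develops the test statistic, and Section 5 states the main theorem. Section 6 returns to HeartSteps, and Section 7 discusses what remains open. Proofs are in the Appendix.

\section{Micro-Randomized Trial}

We observe $N$ independent copies of
\[
\{S_0,\ S_1,I_1,A_1,Y_2,\ \dots,\ S_T,I_T,A_T,Y_{T+1}\}.
\]
Here $S_t$ denotes covariates, $I_t\in\{0,1\}$ indicates availability for treatment at decision time $t$, and $Y_{t+1}$ is the proximal response. Let $H_t$ be everything observed before $A_t$, including $I_t$. The assignment $A_t$ is Bernoulli with known probability $\rho_t\in(0,1)$ and is independent of $H_t$. It is acted on only if $I_t=1$. Availability and responses may depend on the past in any way. Write
\[
\tau_t=E[I_t]>0,\qquad \pi_t=\tau_t\rho_t(1-\rho_t),\qquad \tau_*=\min_t\tau_t,\qquad \pi_*=\min_t\pi_t .
\]

\section{Proximal Main Effect and Its Heterogeneity}

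Let $\mu_{ta}$ and $\sigma_{ta}^2$ be the mean and variance of $Y_{t+1}$ given $I_t=1$ and $A_t=a$. The proximal main effect is $\beta(t)=\mu_{t1}-\mu_{t0}$; see \cite[Section 3]{Liao} for its causal interpretation. The effect given the history is
\[
\Delta_t=E[Y_{t+1}|H_t,A_t=1]-E[Y_{t+1}|H_t,A_t=0],
\]
so that $\beta(t)=E[\Delta_t|I_t=1]$. Define the residual and the \emph{score} at time $t$ by
\[
\epsilon_t=I_t(Y_{t+1}-\mu_{tA_t}),\qquad \psi_t=(A_t-\rho_t)\epsilon_t/\pi_t .
\]
The score has mean zero, and direct calculation gives
\begin{equation}\label{score}
\Var\psi_t=\frac{(1-\rho_t)\sigma_{t1}^2+\rho_t\sigma_{t0}^2}{\pi_t},\qquad
E[\psi_t|H_t]=\frac{I_t\{\Delta_t-\beta(t)\}}{\tau_t}.
\end{equation}

\paragraph{Inputs.} The scientist specifies $\tau_t\in(0,1]$, $\sigma_t>0$ and $r_t\in[0,1]$ for each $t$. Put $v_t=\sigma_t^2/\pi_t$. We consider all trials such that, for every $t$,
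\begin{enumerate}
\item[(I1)] $E[I_t]=\tau_t$;
\item[(I2)] $(1-\rho_t)\sigma_{t1}^2+\rho_t\sigma_{t0}^2\le\sigma_t^2$, that is, $\Var\psi_t\le v_t$;
\item[(I3)] $|\Cov(\psi_t,\Lambda)|\le r_t\sqrt{v_t\Var\Lambda}$ for every linear combination $\Lambda$ of $\psi_1,\dots,\psi_{t-1}$.
\end{enumerate}
When $r_t=1$, (I3) follows from (I2) and is no restriction. By \eqref{score} and the Cauchy--Schwarz inequality, (I3) is implied by a bound on effect heterogeneity:
\begin{enumerate}
\item[(I3$'$)] $\Var(\Delta_t|I_t=1)\le\kappa_t^2\sigma_t^2$, where $\kappa_t=r_t/\sqrt{\rho_t(1-\rho_t)}$.
\end{enumerate}
Thus $\kappa_t$ bounds the standard deviation of the standardized effect across histories. Serial correlation of the responses themselves is not restricted.

For comparison, the working assumptions of \cite{Liao} are as follows.
\begin{enumerate}
\item[(a)] $E[Y_{t+1}|I_t=1]$ follows a known linear model in $t$.
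\item[(b)] $\beta(t)=Z_t'\beta$ for known $p$-vectors $Z_t$.
\item[(c)] $\sigma_{ta}$ is a constant.
\item[(d)] $E[\epsilon_t\epsilon_s|I_t=I_s=1,A_t,A_s]$ does not depend on $(A_t,A_s)$.
\end{enumerate}
Assumption (d) makes the scores uncorrelated. So these trials lie within our case $r_t\equiv0$ with constant $\sigma_t$.

Let $d(t)$ be any target standardized effect, not identically zero, and put $\beta^*(t)=\sigma_td(t)$. We test
\[
\text{H}_0:\beta(t)=0\ \text{ for all }t\qquad\text{against}\qquad \text{H}_1:\beta(t)=\beta^*(t)\ \text{ for all }t.
\]
Let $\M_0$ and $\M_1$ be the trials satisfying (I1)--(I3) and the respective hypothesis.

\section{Test Statistic}

For weights $w=(w_1,\dots,w_T)$ define $V(w)=V_T$ by
\begin{equation}\label{V}
V_0=0,\qquad V_t=V_{t-1}+w_t^2v_t+2r_t|w_t|\sqrt{v_tV_{t-1}} .
\end{equation}
Lemma \ref{lem:var} shows that $V(w)$ is exactly the largest possible variance of $G=\sum_tw_t\psi_t$.

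This already extends the variance formula of \cite[Lemma 2]{Liao}. Their least squares estimator has asymptotic variance $Q^{-1}WQ^{-1}$ with $Q=\sum_t\pi_tZ_tZ_t'$, and under (a) and (b) one has $W=\Var(\sum_t\pi_tZ_t\psi_t)$. Without (c) or (d), therefore,
\[
\omega'W\omega\le V\big((\pi_tZ_t'\omega)_{t\le T}\big)\qquad\text{for all }\omega\in\mathbb R^p .
\]
The bound is attained for each $\omega$. If $\sigma_t$ is constant and all $\kappa_t\le1$, it is attained by a trial that also satisfies (c).

To dispense with (a) we compare individuals only within a decision time. For individuals $i\ne j$ let
\[
h_{ij}=\sum_{t=1}^T\frac{w_t}{2\tau_t\pi_t}\,I_{it}I_{jt}(A_{it}-A_{jt})(Y_{i,t+1}-Y_{j,t+1}),
\]
and define
\[
\bar h_i=\frac1{N-1}\sum_{j\ne i}h_{ij},\qquad U=\frac1N\sum_i\bar h_i,\qquad \hat s^2=\frac4N\sum_i(\bar h_i-U)^2 .
\]
The U-statistic $U$ \cite{Hoeffding} is a weighted sum over $t$ of treated-minus-untreated differences in means. It is unbiased for $w'\beta=\sum_tw_t\beta(t)$ and is unaffected by any time trend in the response. With $z_{\alpha_0}=\Phi^{-1}(1-\alpha_0)$, the rejection region is
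\begin{equation}\label{test}
\big\{\sqrt N\,U>z_{\alpha_0}\hat s\big\}.
\end{equation}

It remains to choose the weights. Put $\delta_t=\sqrt{\pi_t}\,|d(t)|$ and $x_0=0$. For $t=1,\dots,T$ compute
\begin{equation}\label{J}
u_t=\min\Big\{r_t,\ \frac{\delta_t}{x_{t-1}},\ \frac{x_{t-1}}{\delta_t}\Big\},\qquad
\ell_t=\frac{\delta_t-u_tx_{t-1}}{1-u_t^2},\qquad
x_t^2=x_{t-1}^2+(1-u_t^2)\ell_t^2 ,
\end{equation}
with $x_t\ge0$. We set $u_t=0$ if $\delta_tx_{t-1}=0$, and $\ell_t=0$ if $u_t=1$. The ratio $u_t/x_{t-1}$ is read as $0$ when $u_t=0$. Define
\begin{equation}\label{w}
J=x_T^2,\qquad k_t=1-\frac{u_t\ell_t}{x_{t-1}},\qquad
w_t^*=\frac{\sgn d(t)}{\sqrt{v_t}}\;\ell_t\prod_{s>t}k_s .
\end{equation}
Lemma \ref{lem:opt} shows that $J=\max_{w\neq0}(w'\beta^*)^2/V(w)$ and that $w^*$ attains the maximum. We call $J$ the \emph{information per participant}.

If $r_t\equiv0$, then $NJ=N\sum_t\pi_td(t)^2$, which is the non-centrality parameter of \cite{Liao}. If $r_t\equiv1$, then $J=\max_t\delta_t^2$, the information in the best single decision time.

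\section{Sample Size Formulae}

Fix $\alpha_0,\beta_0\in(0,1)$. The \emph{minimax power} is
\[
\Pow_N=\sup_\varphi\ \inf_{P\in\M_1}E_P[\varphi].
\]
The supremum is over all tests $\varphi$ with $E_P[\varphi]\le\alpha_0$ for every $P\in\M_0$. Tests may be randomized and may use all the data, including covariates.

For $\theta\in\{0,1\}$, let $\M_\theta^K$ consist of the trials in $\M_\theta$ for which $G=\sum_tw_t^*\psi_t$ satisfies the moment condition
\begin{equation}\label{mom}
E[G^2]\ge J/K,\qquad E[G^4]\le KJ^2/\tau_* .
\end{equation}

We also need a benchmark that involves no trial. Suppose $X_1,\dots,X_n$ are i.i.d.\ with variance at most 1, and we test mean $0$ against mean $\sqrt{c/n}$. Let $\Pi_n(c)$ be the minimax power at level $\alpha_0$, and let $\Pi(c)=\sup_n\Pi_n(c)$.

\begin{theorem}\label{main}
In (i) and (ii), take any sequence of inputs and sample sizes with $N\pi_*\to\infty$ and $NJ\to c\in(0,\infty)$. The number $T$ and all other inputs may vary arbitrarily along the sequence.
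\begin{enumerate}
\item[(i)] Fix $K\ge K_0$, where $K_0$ is an absolute constant. The test \eqref{test} with weights $w^*$ has Type I error $\alpha_0+o(1)$ uniformly over $\M_0^K$, and power at least $\Phi(\sqrt c-z_{\alpha_0})-o(1)$ uniformly over $\M_1^K$. Conversely, any tests with Type I error at most $\alpha_0+o(1)$ uniformly over $\M_0^K$ have minimum power over $\M_1^K$ at most $\Phi(\sqrt c-z_{\alpha_0})+o(1)$.
\item[(ii)] With no moment condition, $\Pow_N\to\Pi(c)$.
\item[(iii)] For all inputs, $\Pow_N\ge1-\beta_0$ whenever
\[
N\ge\max\Big\{\frac{13(\alpha_0^{-1/2}+\beta_0^{-1/2})^2}{J},\ \frac{16}{\beta_0\pi_*}\Big\}.
\]
If $\tau_t\equiv1$, then $\Pow_N\le\Phi(\sqrt{NJ}-z_{\alpha_0})$ for every $N$.
\end{enumerate}
All three parts remain true if (I3) is replaced by (I3\,$'$).
\end{theorem}

By (i), the sample size for power $1-\beta_0>\alpha_0$ is
\begin{equation}\label{N}
N=\frac{(z_{\alpha_0}+z_{\beta_0})^2}{J},
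\end{equation}
and as $J/\pi_*\to0$ no test can manage with a smaller multiple of $1/J$. Covariate adjustment and modeling of the dependence can help in particular trials, but they cannot improve this guarantee.

One might hope that \eqref{N} holds with no moment condition. It does not, even at the conventional error rates. Lemma \ref{lem:one} shows that $\Pi$ is nondecreasing and continuous, and that
\begin{equation}\label{Pi}
1-\frac{e^{-c/4}}{\alpha_0}\ \le\ \Pi(c)\ \le\ \min\big\{\Phi(\sqrt c-z_{\alpha_0}),\ 1-e^{-\lambda_1}(1-\alpha_0e^{\lambda_0})\big\}
\end{equation}
whenever $\sqrt{\lambda_0}+\sqrt{\lambda_1}=\sqrt c$ and $\alpha_0e^{\lambda_0}\le1$. Take $\alpha_0=0.05$ and $\lambda_0=\log8$. Power $0.80$ then requires
\[
c\ge(\sqrt{\log8}+\sqrt{\log3})^2=6.200\ldots,\qquad\text{whereas}\qquad (z_{0.05}+z_{0.2})^2=6.182\ldots .
\]
The gap can be much wider: $\Pi(1)\le0.05e<0.14$, against a normal power of about $0.26$.

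Part (ii) supplies the correct replacement for \eqref{N}. As $J/\pi_*\to0$, every limit point of $J$ times the smallest adequate sample size solves $\Pi(c)=1-\beta_0$. By \eqref{Pi}, the solutions lie between $(z_{\alpha_0}+z_{\beta_0})^2$ and $4\log\{1/(\alpha_0\beta_0)\}$. With or without a moment condition, the design matters asymptotically only through $J$.

Some condition like $N\pi_*\to\infty$ is needed. If $\tau_t\equiv\tau$, each participant might be either always or never available. Then with probability $(1-\tau)^N$ the trial yields no information, so $\Pow_N\le\alpha_0+1-(1-\tau)^N$ however large $J$ is.

\section{Illustration and Practical Guidelines}

\subsection{The Cost of Heterogeneity}

Suppose that $\delta_t\equiv\delta$ and $r_t\equiv r\in(0,1)$. The working assumptions give information $T\delta^2$, so the sample size must be multiplied by $T\delta^2/J$. For $s>0$ define
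\begin{equation}\label{D}
D(s)=\frac{s}{y^2},\qquad\text{where } y\in(0,1)\text{ solves }\quad F(y):=2\Big\{\frac y{1-y}+\log(1-y)\Big\}=s .
\end{equation}
Lemma \ref{lem:de} shows that, for every $T$,
\[
(1-2r)\,D(r^2T)\ \le\ T\delta^2/J\ \le\ D(r^2T).
\]
Expanding $F$ gives $D(s)=1+\frac43\sqrt s+O(s)$ as $s\to0$, and $D(s)=s+4+o(1)$ as $s\to\infty$. So the worst-case cost of a little heterogeneity is of order $r\sqrt T$. This is larger than the order $r^2T$ suggested by the design effect $1+(T-1)r^2$ for scores with exchangeable correlation $r^2$.

Table \ref{tab} uses the HeartSteps values $T=210$ and $\rho_t=0.4$, with availability $0.5$ and a constant standardized effect $0.1$. When $\kappa_t$ equals the average effect, the required sample size more than doubles.

\begin{table}[ht]
\centering
\caption{Cost of heterogeneity in the HeartSteps setting. The last row is \eqref{N} with $J$ replaced by its lower bound $T\delta^2/D(r^2T)$, for one-sided level $0.05$ and power $0.80$. No small-sample correction is applied.}
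\label{tab}
\medskip
\begin{tabular}{|l|rrrrr|}
\hline
$\kappa_t$ & 0 & 0.02 & 0.05 & 0.10 & 0.20\\
\hline
$1+(T-1)r^2$ & 1 & 1.02 & 1.13 & 1.50 & 3.01\\
$D(r^2T)$ & 1 & 1.20 & 1.55 & 2.28 & 4.32\\
$N$ & 25 & 30 & 39 & 56 & 106\\
\hline
\end{tabular}
\end{table}

\subsection{Some Practical Guidelines}

First, a longer study cannot make up for too few participants. If all $r_t\ge r>0$, then \eqref{V} gives $\sqrt{V(w)}\ge r\sum_t|w_t|\sqrt{v_t}$. Hence $J\le\max_t\delta_t^2/r^2$ for every $T$.

Second, the variance to elicit is the one in (I2), in which the rarer arm has the larger weight. This accounts for the loss of power in the simulations of \cite{Liao} when $\rho_t=0.4$ and the treated responses are the more variable.

Third, the shape of the effect need not be guessed correctly. Under the conditions of Lemma \ref{lem:U}, the test with any weights $w$ has asymptotic power at least $\Phi(\sqrt N\,w'\beta/\sqrt{V(w)}-z_{\alpha_0})$ against any effect with $w'\beta\ge0$. Equal weights therefore give a guarantee that depends only on the average effect.

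\section{Discussion}

Apart from one scientific judgement, the bound $r_t$ or $\kappa_t$, the inputs to \eqref{N} are those already elicited when a micro-randomized trial is planned. Theorem \ref{main} shows that this judgement cannot be avoided. With no bound on heterogeneity, repeated randomization guarantees no more than one well-chosen decision time.

Some questions remain. We have reduced the problem without a moment condition to the function $\Pi$, but we have only the bounds \eqref{Pi} and no closed form. Parts (i) and (ii) are limits, the constants in (iii) are crude, and we have not studied the small-sample accuracy of \eqref{test} by simulation. Our null hypothesis is the marginal one of \cite{Liao}; the lower bounds need not apply to the stronger hypothesis that no individual is ever affected. Finally, we have not treated history-dependent randomization or categorical treatments.

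\appendix
\section{Theoretical Results and Proofs}

Write $\|\cdot\|$ for the $L^2$ norm. Changing the sign of $Y_{t+1}$ preserves (I1)--(I3) and (I3$'$), so we assume $d(t)\ge0$. Then $\beta^*(t)=\sqrt{v_t}\,\delta_t$. By \eqref{score}, (I3$'$) is equivalent to $\|E[\psi_t|H_t]\|^2\le r_t^2v_t$.

\begin{lemma}[Worst-Case Variance]\label{lem:var}
Under (I1)--(I3), $\Var(\sum_tw_t\psi_t)\le V(w)$. For every $w$ and any prescribed means $\mu_{ta}$, equality holds for a trial satisfying (I1), (I2) and (I3\,$'$). If all $\kappa_t\le1$, this trial can be chosen with $\sigma_{t0}=\sigma_{t1}=\sigma_t$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_{s<t}w_s\psi_s$ and suppose $\Var\Lambda\le V_{t-1}$. By (I2) and (I3),
\[
\Var(\Lambda+w_t\psi_t)\le V_{t-1}+w_t^2v_t+2r_t|w_t|\sqrt{v_tV_{t-1}}=V_t .
\]
This proves the bound by induction.

For equality, take a uniform variable $\Omega$ on $[0,1]$, standard normals $e_t$ and assignments $A_t$, all independent. Let $I_t=1\{\Omega\le\tau_t\}$. Where $V_{t-1}=0$, replace $r_t$ by $0$; this does not change $V(w)$. Define recursively
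\[
\xi_t=r_t\sgn(w_t)\frac{M_{t-1}}{\sqrt{V_{t-1}}}+s_t(A_t)e_t,\qquad M_t=\sum_{s\le t}w_s\sqrt{v_s}\,\xi_s .
\]
Here $\sgn0=1$, the first term is omitted if $r_t=0$, and $s_t$ is any function with $E[s_t(A_t)^2]=1-r_t^2$. By induction, $\Var\xi_t=1$ and $\Var M_t=V_t$. Put
\[
Y_{t+1}=\mu_{tA_t}+1\{\Omega\le\tau_*\}\,\frac{\pi_t\sqrt{v_t/\tau_*}\;\xi_t}{A_t-\rho_t}.
\]
Then $\psi_t=1\{\Omega\le\tau_*\}\sqrt{v_t/\tau_*}\,\xi_t$. Hence $\Var\psi_t=v_t$, $\|E[\psi_t|H_t]\|^2\le r_t^2v_t$, and $\Var(\sum_tw_t\psi_t)=V(w)$.

If $\kappa_t\le1$, then $r_t^2\le\rho_t(1-\rho_t)$, and we may choose
\[
s_t(1)^2=\frac{1-\rho_t}{\rho_t}-r_t^2,\qquad s_t(0)^2=\frac{\rho_t}{1-\rho_t}-r_t^2 .
\]
This gives $\sigma_{ta}^2=\pi_t^2v_t\{r_t^2+s_t(a)^2\}/\{\tau_t(a-\rho_t)^2\}=\sigma_t^2$.
\end{proof}

The next lemma and the lower bounds use the following construction. Put $a_t=\sqrt{1-u_t^2}\,\ell_t$. By \eqref{J},
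\begin{equation}\label{a}
x_t^2=\sum_{s\le t}a_s^2,\qquad \delta_t=u_tx_{t-1}+\sqrt{1-u_t^2}\,a_t .
\end{equation}
Given random variables $e_1,\dots,e_T$, define
\begin{equation}\label{xi}
L_t=\sum_{s\le t}a_se_s,\qquad \xi_t=\frac{u_t}{x_{t-1}}L_{t-1}+\sqrt{1-u_t^2}\,e_t .
\end{equation}

\begin{lemma}[Optimal Weights]\label{lem:opt}
We have $w_t^*\ge0$, $w^{*\prime}\beta^*=V(w^*)=J$, and $(w'\beta^*)^2\le JV(w)$ for all $w$. Moreover $\sum_tw_t^*\sqrt{v_t}\,\xi_t=L_T$ in \eqref{xi}.
\end{lemma}

\begin{proof}
Rescaling the weights, we may take $v_t=1$. Let $b^{(t)}$ be the weights \eqref{w} for the first $t$ decision times, so that $b^{(t)}=(k_tb^{(t-1)},\ell_t)$. We show by induction that $b^{(t)}\ge0$ and $\sum_sb^{(t)}_s\delta_s=V(b^{(t)})=x_t^2$.

Drop the subscript $t$, and put $x=x_{t-1}$ and $y=kx$. Then
\[
y+u\ell=x,\qquad uy+\ell=\delta .
\]
If $0<u<1$, then $\ell=(\delta-ux)/(1-u^2)$ and $y=(x-u\delta)/(1-u^2)$, and both are nonnegative by the choice of $u$. If $u\in\{0,1\}$, then $k=1$ and $\ell\ge0$. So $b^{(t)}\ge0$. If $u<r$, then $\delta x=0$, or $u=\delta/x$, or $u=x/\delta$, and in each case $y\ell=0$. Thus $ry\ell=uy\ell$ always. By the induction hypothesis and \eqref{V},
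\[
\sum_sb_s^{(t)}\delta_s=yx+\ell\delta=y^2+2uy\ell+\ell^2,\qquad
V(b^{(t)})=y^2+2ry\ell+\ell^2 .
\]
Both equal $(y+u\ell)^2+(1-u^2)\ell^2=x_t^2$, which completes the induction. Likewise $k_tL_{t-1}+\ell_t\xi_t=L_t$, which gives $\sum_tw_t^*\xi_t=L_T$.

Now let the $e_t$ be independent standard normals. The $\xi_t$ then satisfy the variance bound in (I2) and the covariance bound (I3), and these are all that the inequality in Lemma \ref{lem:var} uses. By \eqref{a}, $\Var L_T=J$ and $\Cov(\xi_t,L_T)=\delta_t$. Therefore
\[
\Big(\sum_tw_t\delta_t\Big)^2=\Cov\Big(\sum_tw_t\xi_t,\,L_T\Big)^2\le V(w)J. \qedhere
\]
\end{proof}

\begin{lemma}[Distribution of the Test Statistic]\label{lem:U}
Assume (I1)--(I3) and $N\pi_*\ge1$. Let $w\ne0$, $V=V(w)$ and $\Theta=\sum_t|w_t\beta(t)|$, and let $\bar G$ be the sample mean of $G=\sum_tw_t\psi_t$. Then $E[U]=w'\beta$ and
\begin{equation}\label{rem}
\|U-w'\beta-\bar G\|\le\frac{3\sqrt{V/N}+2\Theta}{\sqrt{N\pi_*}} .
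\end{equation}
Suppose further that, along a sequence of trials, $N\pi_*\to\infty$, $\Theta^2/(\pi_*V)\to0$, $E[G^2]\ge V/K$ and $E[G^4]\le KV^2/\tau_*$ for a fixed $K$. Then $\hat s^2/E[G^2]\to1$ in probability, and $\sqrt N(U-w'\beta)/\hat s\to N(0,1)$ in distribution.
\end{lemma}

\begin{proof}
Put $C_t=I_t(A_t-\rho_t)$ and $R_t=I_t/\tau_t-1$. Substitute $I_tY_{t+1}=I_t\{\mu_{t0}+A_t\beta(t)\}+\epsilon_t$ in $h_{ij}$, and use $(A_{it}-A_{jt})I_{jt}\epsilon_{it}=\pi_t\psi_{it}I_{jt}-\epsilon_{it}C_{jt}$. This gives
\[
h_{ij}=w'\beta+\tfrac12(G_i+G_j)+\tfrac12(f_{ij}+f_{ji})+\tfrac12(g_{ij}+g_{ji}),
\]
where
\[
f_{ij}=\sum_tw_t\Big\{\psi_{it}R_{jt}-\frac{\epsilon_{it}C_{jt}}{\tau_t\pi_t}\Big\},\qquad
g_{ij}=\sum_tw_t\beta(t)\Big\{\frac{I_{it}A_{it}I_{jt}(1-A_{jt})}{\tau_t\pi_t}-1\Big\}.
\]
We have $E[g_{ij}]=0$, and $f_{ij}$ has mean zero given either individual. In particular $E[U]=w'\beta$.

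\emph{The term $f$.} Given individual $j$, Lemma \ref{lem:var} bounds the variance of $\sum_tw_t\psi_{it}R_{jt}$ by $V((w_tR_{jt})_t)$. Since $E[R_t^2]\le1/\tau_*$, induction in \eqref{V} with the Cauchy--Schwarz inequality shows that the expectation of this bound is at most $V/\tau_*\le V/(4\pi_*)$.

The $C_t$ are martingale differences with $E[C_t^2]=\pi_t$. Also $E[\epsilon_t^2]\le\tau_t(\sigma_{t1}^2+\sigma_{t0}^2)\le\tau_t^2v_t$. So the second part of $f_{ij}$ has second moment at most $\sum_tw_t^2v_t/\pi_t\le V/\pi_*$. Together these give $\|f_{ij}\|\le\frac32\sqrt{V/\pi_*}$.

Terms $f_{ij}$ from different unordered pairs are uncorrelated. Their average over $i\ne j$ therefore has norm at most $\|f_{12}\|\sqrt{2/\{N(N-1)\}}\le3\sqrt{V/\pi_*}/N$.

\emph{The term $g$.} Let $N_{t1}$ and $N_{t0}$ count the available individuals in the two arms at time $t$. The average over $i\neq j$ of the $t$th bracket in $g_{ij}$ is $N_{t1}N_{t0}/\{N(N-1)\tau_t\pi_t\}-1$. By the factorial moments of the multinomial distribution, its variance is at most
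\[
\frac1{N\pi_t}+\frac1{N(N-1)\tau_t\pi_t}\le\frac4{3N\pi_*},
\]
because $N\ge4$ and $N\tau_t\ge4$. The triangle inequality now gives \eqref{rem}.

\emph{The variance estimator.} Let $\bar f_i$ and $\bar g_i$ be the averages over $j\ne i$ of $\frac12(f_{ij}+f_{ji})$ and $\frac12(g_{ij}+g_{ji})$. Then $\|\bar f_i\|\le\|f_{12}\|/\sqrt{N-1}$. For each $t$, the average over $j$ of $I_{it}A_{it}I_{jt}(1-A_{jt})/(\tau_t\pi_t)$ is a product of two independent factors with mean one. Its second moment is at most $\pi_*^{-1}[1+\{(N-1)\pi_*\}^{-1}]\le4/\pi_*$. The same holds with the arms exchanged, so $\|\bar g_i\|\le2\Theta/\sqrt{\pi_*}$.

Along the sequence, then, $\|\bar f_i+\bar g_i\|=o(\sqrt V)$. Now $2(\bar h_i-U)$ equals $\frac{N-2}{N-1}(G_i-\bar G)$ plus the values $2(\bar f_i+\bar g_i)$ centered at their sample mean. Hence $\hat s$ differs from the sample standard deviation of the $G_i$ by $o_P(\sqrt V)$.

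Finally, $E[G^4]/\{N(E[G^2])^2\}\le K^3/(N\tau_*)\to0$. Chebyshev's inequality gives $\hat s^2/E[G^2]\to1$, and Lyapunov's theorem applies to $\bar G$. The right side of \eqref{rem} is $o(\sqrt{V/N})$, which finishes the proof.
\end{proof}

\begin{lemma}[Least Favorable Trials]\label{lem:lf}
Suppose $\gamma=\sqrt{J/\tau_*}\le1/4$, and put $m=\gamma/\sqrt{1-2\gamma}$. To each law $\mathcal Q$ with variance at most $1$ and mean $\theta m$, $\theta\in\{0,1\}$, there corresponds a trial in $\M_\theta$ that satisfies (I3\,$'$). One participant of this trial can be generated from $\nu$ independent draws from $\mathcal Q$, by a rule that does not depend on $\mathcal Q$. The number $\nu$ is independent of the draws, with $E[\nu]=\tau_*$ and $E[\nu^2]\le5\tau_*$. If $\mathcal Q=N(\theta m,1)$, the trial lies in $\M_\theta^{K_0}$ for an absolute constant $K_0$.
\end{lemma}

\begin{proof}
\emph{Construction.} Put $p_t=\tau_*a_t^2/J$, so that $\sum_tp_t=\tau_*$. We generate indicators $I_t$ and $\zeta_t$ in turn, with $E[I_t]=\tau_t$ and $E[\zeta_t]=p_t$. The event that $\zeta_s=1$ for some $s<t$ has probability at most $\tau_*\le\tau_t$. On this event set $I_t=1$. Off it, choose $I_t$ by an independent coin such that $E[I_t]=\tau_t$. If $I_t=0$, set $\zeta_t=0$. If $I_t=1$, draw $\zeta_t$ independently with success probability $p_t/\tau_t$.

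Let $X_t$ be independent draws from $\mathcal Q$, which are needed only when $\zeta_t=1$. Put
\[
e_t=\frac{a_t\zeta_tX_t}{mp_t}\qquad(e_t=0\text{ if }p_t=0).
\]
Define $L_t$ and $\xi_t$ by \eqref{xi}. Note that $L_{t-1}=e_t=\xi_t=0$ when $I_t=0$. Draw the $A_t$ independently, take no covariates, and set
\begin{equation}\label{Y}
Y_{t+1}=\frac{\pi_t\sqrt{v_t}\;\xi_t}{A_t-\rho_t}.
\end{equation}

\emph{The trial lies in $\M_\theta$.} Given $I_t$ and all variables generated before it, $e_t$ has mean $\theta a_tI_t/\tau_t$. Also
\[
E[e_t^2]\le\frac{\gamma^2(1+m^2)}{m^2}=(1-\gamma)^2 .
\]
Split $L_t$ into a martingale and the sum $\theta\sum_{s\le t}a_s^2I_s/\tau_s$. Since $x_t\le\sqrt J$,
\[
\|L_t\|\le(1-\gamma)x_t+x_t^2/\sqrt{\tau_*}\le x_t .
\]
By \eqref{a}, $E[\xi_t]=\theta\delta_t$. It follows from \eqref{Y} that $\mu_{t1}=\theta\rho_t\beta^*(t)$ and $\mu_{t0}=-\theta(1-\rho_t)\beta^*(t)$. Hence
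\[
\beta(t)=\theta\beta^*(t),\qquad \psi_t=\sqrt{v_t}\,(\xi_t-\theta\delta_tI_t/\tau_t).
\]
Given $I_t=1$, the variable $e_t$ is independent of the past. Therefore
\begin{align*}
\Var\psi_t&=v_t\tau_t\Var(\xi_t|I_t=1)\le v_t\Big\{\frac{u_t^2}{x_{t-1}^2}\|L_{t-1}\|^2+(1-u_t^2)E[e_t^2]\Big\}\le v_t,\\
\|E[\psi_t|H_t]\|^2&\le v_t\tau_t\frac{u_t^2}{x_{t-1}^2}\Var(L_{t-1}|I_t=1)\le r_t^2v_t .
\end{align*}
These are (I2) and (I3$'$).

\emph{The number of draws.} Let $\nu=\sum_t\zeta_t$. Then $P(\nu\ge1)\le E[\nu]=\tau_*$. After the first success, the remaining $\zeta_t$ are independent Bernoulli variables with total mean at most 1. The factorial moments of their sum are thus at most those of a Poisson(1) variable. Hence $E[\nu^2]\le5\tau_*$ and $E[\nu^4]\le52\tau_*$.

\emph{Normal draws.} By Lemma \ref{lem:opt},
\[
G=\gamma\sqrt{1-2\gamma}\sum_t\zeta_tX_t-\theta\sum_tw_t^*\beta^*(t)\frac{I_t}{\tau_t}.
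\]
Conditioning on all the $I_t$ and $\zeta_t$ gives $\Var G\ge\gamma^2(1-2\gamma)\tau_*\ge J/2$. Since $m\le1$, we have $E[X_t^4]\le10$. So the first term has fourth moment at most $10\gamma^4E[\nu^4]\le520J^2/\tau_*$. By Minkowski's inequality, the second term has fourth moment at most $J^4/\tau_*^3\le J^2/\tau_*$. This proves \eqref{mom} with an absolute constant.
\end{proof}

\begin{lemma}[One-Sample Problem]\label{lem:one}
For $0<c<c'$ and every $n$, we have $0\le\Pi_n(c')-\Pi_n(c)\le c'-c$. The same holds for $\Pi$, and $\Pi$ satisfies \eqref{Pi}.
\end{lemma}

\begin{proof}
Put $\mu=\sqrt{c/n}$, $\mu'=\sqrt{c'/n}$ and $s=\mu/\mu'$. Multiplying the data by $s$ turns the problem for $c'$ into an instance of the problem for $c$. This proves monotonicity.

For the other inequality we may assume $c'-c\le1$. Let $B$ be independent of $X$, equal to $1/\mu'$ with probability $\mu'^2-\mu^2$ and to $0$ otherwise. If $X$ has mean $\mu$ and variance at most 1, then $sX+B$ has mean $\mu'$ and variance at most 1. The samples $(sX_i)$ and $(sX_i+B_i)$ differ with probability at most $c'-c$. So a level-$\alpha_0$ test for $c'$, applied to $(sX_i)$, is a level-$\alpha_0$ test for $c$ that loses at most $c'-c$ in minimum power. Taking suprema over $n$ gives the claim for $\Pi$.

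For the lower bound in \eqref{Pi}, use Catoni's function $\chi(x)=\sgn(x)\log(1+|x|+x^2/2)$, which satisfies $e^{\pm\chi(x)}\le1\pm x+x^2/2$. Let $S=\sum_i\chi(\mu X_i/2)$. Under the null, $E[e^S]\le e^{c/8}$. Under the alternative, $E[e^{-S}]\le e^{-3c/8+c^2/(8n)}$. Reject when $S\ge c/8+\log(1/\alpha_0)$, apply Markov's inequality, and let $n\to\infty$.

The first upper bound is the Neyman--Pearson lemma for normal data. For the second, let $a=\sqrt{\lambda_0/n}$, so that $\mu-a=\sqrt{\lambda_1/n}$. There is a law on at most two points with mean $0$, variance at most $1$ and mass $1/(1+a^2)$ at $a$. There is another with mean $\mu$, variance at most $1$ and mass $1/\{1+(\mu-a)^2\}$ at $a$. The sample $(a,\dots,a)$ has probability at least $e^{-\lambda_0}$ under the first and at least $e^{-\lambda_1}$ under the second. A level-$\alpha_0$ test rejects this sample with probability at most $\alpha_0e^{\lambda_0}$. Its Type II error is therefore at least $e^{-\lambda_1}(1-\alpha_0e^{\lambda_0})$.
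\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The tests below need only (I3), and the unfavorable trials all satisfy (I3$'$). So both versions of the theorem are proved together. With $w=w^*$, Lemma \ref{lem:opt} gives $V=J$. It also gives $w'\beta=\Theta=\theta J$ on $\M_\theta$. In (i) and (ii), $J/\pi_*=NJ/(N\pi_*)\to0$.

\emph{Attainment in (i).} Lemma \ref{lem:U} applies along every sequence of trials in $\M_\theta^K$. Under H$_0$ it gives the level. Under H$_1$, since $E[G^2]\le J$, we have $\sqrt NJ/\hat s\ge\sqrt c-o_P(1)$, which gives the power.

\emph{Attainment in (ii).} Fix $n$, and form $n$ disjoint groups of $M=\lfloor N/n\rfloor$ participants. By \eqref{rem}, the statistics $U$ computed within the groups are i.i.d.\ with mean $\theta J$ and standard deviation at most
\[
s_M=\sqrt{J/M}\,\Big\{1+\frac{3+2\sqrt{MJ}}{\sqrt{M\pi_*}}\Big\}.
\]
Dividing them by $s_M$ gives an instance of the one-sample problem, so $\Pow_N\ge\Pi_n(nJ^2/s_M^2)$. Now $nJ^2/s_M^2\to c$. By Lemma \ref{lem:one}, $\liminf\Pow_N\ge\Pi_n(c)$ for every $n$, and hence $\liminf\Pow_N\ge\Pi(c)$.

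\emph{Converses in (i) and (ii).} Let $n=\lceil N\tau_*+(N\tau_*)^{2/3}\rceil$ and take $m$ from Lemma \ref{lem:lf}. Then $nm^2\to c$. Given a test $\varphi$ for the trial, we build a test for $n$ draws from $\mathcal Q$. Generate $N$ participants as in Lemma \ref{lem:lf} and apply $\varphi$; if more than $n$ draws are required, accept the null.

By Chebyshev's inequality the last event has probability at most $5(N\tau_*)^{-1/3}$. So the new test has Type I error no larger than that of $\varphi$, and its power is smaller by at most this amount. It follows that
\[
\Pow_N\le\Pi(nm^2)+5(N\tau_*)^{-1/3}\to\Pi(c),
\]
which completes (ii). For (i), take $\mathcal Q=N(\theta m,1)$. The resulting trials lie in $\M_\theta^K$, and the Neyman--Pearson lemma bounds the power by $\Phi(\sqrt c-z_{\alpha_0})+o(1)$.

\emph{Part (iii).} Here $N\pi_*\ge16/\beta_0$. Put $s_0=\frac74\sqrt{J/N}$. By \eqref{rem}, the standard deviation of $U$ is at most $s_0$ under H$_0$, and at most $s_0+\frac12J\sqrt{\beta_0}$ under H$_1$. Reject when $U>s_0/\sqrt{\alpha_0}$. By Chebyshev's inequality the level is at most $\alpha_0$, and the power is at least $1-\beta_0$ provided that $J/2\ge s_0(\alpha_0^{-1/2}+\beta_0^{-1/2})$. This holds for the stated $N$.

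Finally, let $\tau_t\equiv1$. Take independent $e_t\sim N(\theta a_t,1)$ in \eqref{xi}, and define $Y_{t+1}$ by \eqref{Y}. Then $\beta(t)=\theta\beta^*(t)$ and $\psi_t=\sqrt{v_t}(\xi_t-\theta\delta_t)$, and (I2) and (I3$'$) hold. The data are a function of the $e_t$ and the independent assignments, and this function does not depend on $\theta$. Since $\sum_ta_t^2=J$, the Neyman--Pearson lemma bounds the power by $\Phi(\sqrt{NJ}-z_{\alpha_0})$.
\end{proof}

\begin{lemma}[Design Effect]\label{lem:de}
If $\delta_t\equiv\delta>0$ and $r_t\equiv r\in(0,1)$, then $(1-2r)D(r^2T)\le T\delta^2/J\le D(r^2T)$.
\end{lemma}

\begin{proof}
Put $y_t=rx_t/\delta$, so that $y_1=r$. If $r\le y_{t-1}<1$, then $u_t=r$ and
\begin{equation}\label{yt}
y_t^2=y_{t-1}^2+\frac{r^2(1-y_{t-1})^2}{1-r^2}.
\end{equation}
The right side is below 1 because $2r^2<1+y_{t-1}$. So \eqref{yt} holds for all $t\ge2$.

The function in \eqref{D} is $F(y)=\int_0^{y^2}(1-\sqrt z)^{-2}dz$. The integrand is increasing, and hence so is $F(y)/y^2$. Bounding the integrand below at the left endpoints, we get $F(y_1)\ge r^2$ and $F(y_t)-F(y_{t-1})\ge r^2$. Thus $F(y_T)\ge r^2T$, and
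\[
T\delta^2/J=r^2T/y_T^2\le D(r^2T).
\]

For the lower bound we may assume $r<1/2$. By \eqref{yt}, $y_t-y_{t-1}\le r(1-y_{t-1})/\sqrt{1-r^2}$. Bounding the integrand above at the right endpoints gives
\[
F(y_t)-F(y_{t-1})\le\frac{r^2}{(\sqrt{1-r^2}-r)^2}\le\frac{r^2}{1-2r},\qquad F(y_1)\le\frac{r^2}{1-2r}.
\]
So $r^2T\ge(1-2r)F(y_T)$. Since $F(y_T)\ge r^2T$ and $F(y)/y^2$ is increasing,
\[
T\delta^2/J\ge(1-2r)F(y_T)/y_T^2\ge(1-2r)D(r^2T). \qedhere
\]
\end{proof}

\end{document}
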